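\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{defn}{Definition}
\newtheorem{eg}{Example}

\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\bs}{\backslash}

\title{On Elementary Proofs of the Characterizations of\\
Markov Random Fields and Subfields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Suppose that only some of the variables of a Markov random field on a graph $G$
are retained. Yeung, Al-Bashabsheh, Chen, Chen, and Moulin used the $I$-Measure
to identify the smallest graph that is guaranteed to represent these variables.
We prove their theorem directly from the definition of a Markov random field,
with one short paragraph for each direction. The only auxiliary fact is a test
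for the Markov property whose proof takes three lines. The same test shortens
the proof of their theorem that $G$ forces a nonnegative $I$-Measure exactly
when its components are paths: a single example on two fair bits handles every
other graph. We also give short proofs of their results on Markov trees and
information diagrams.
\end{abstract}

\section{Introduction}
\label{sec:intro}

In a Markov chain, the present makes the past and the future independent.
A Markov random field (MRF) imposes this requirement on an arbitrary undirected
graph, with any separating set of vertices in the role of the present. Such
fields are standard models in statistical physics and statistics; see
\cite{Lauritzen96} for the general theory. We begin by fixing the terminology.

Throughout, $G=(V,E)$ is a simple undirected graph on $V=\{1,\dots,n\}$. A set
of vertices is \emph{connected} if it is empty or induces a connected subgraph.
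Each vertex $i$ carries a discrete random variable $X_i$, and $X_U$ stands for
$(X_i,\ i\in U)$. Zero probability masses are allowed. Functional dependence is
understood almost surely, and $X_\emptyset$ is a constant.

\begin{defn}[Markov Random Field]
\label{def:mrf}
A \emph{split} of $G$ is a triple $(A,U,B)$ of disjoint, possibly empty sets
with union $V$ such that no edge joins $A$ to $B$. We say that $X_V$ is an MRF
\emph{represented by} $G$ if $X_A\ind X_B\mid X_U$ for every split $(A,U,B)$
of $G$.
\end{defn}

This is the global Markov property in the form used in \cite{YeungACCM19}. For
$V'\subset V$, the collection $X_{V'}$ is a \emph{subfield} of $X_V$.

The information-theoretic study of MRFs starts from the work of Hu \cite{Hu62}
and Yeung \cite{Yeung91}, which encodes all the joint entropies of $X_V$ in one
signed measure, the $I$-Measure. Kawabata and Yeung \cite{KawabataY92} showed
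that this measure is nonnegative for a Markov chain. Yeung, Lee, and Ye
\cite{YeungLY02} characterized MRFs by the atoms on which it vanishes. On this
basis, Yeung, Al-Bashabsheh, Chen, Chen, and Moulin \cite{YeungACCM19} obtained
three main results:
\begin{enumerate}
\item
Among the graphs on $V'$ that represent $X_{V'}$ whenever $G$ represents $X_V$,
there is a smallest one, namely the graph $G^*(V')$ of
Definition~\ref{def:star} below.
\item
All the MRFs represented by $G$ have a nonnegative $I$-Measure if and only if
every component of $G$ is a path.
\item
The atoms to be displayed in an information diagram for $G$ can be generated
recursively, one variable at a time.
\end{enumerate}
Our principal aim is a simpler proof of the first result. The same elementary
approach yields the other two, so we prove all three in full. No result of the
papers just cited is assumed.

Section~\ref{sec:pre} sets up the tools. The first result is proved in
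Section~\ref{sec:sub}, which needs nothing from Section~\ref{sec:pre} except
Lemma~\ref{lem:test}, and is specialized to trees in Section~\ref{sec:tree}.
The second and third results occupy Sections~\ref{sec:chain}
and~\ref{sec:diag}. Comparisons with earlier proofs close
Sections~\ref{sec:sub} and~\ref{sec:chain}, and the appendix treats binary
alphabets.

\section{Preliminaries}
\label{sec:pre}

\subsection{$I$-Measure}

Whenever the $I$-Measure is mentioned, the entropies $H(X_i)$ are assumed
finite. Logarithms are in base 2. The atoms of the $I$-Measure correspond to
the nonempty sets $S\subset V$. We write $\mu(S)$ for the value on the atom
corresponding to $S$; in the notation of \cite{YeungACCM19}, this is
$\mu^*(\bigcap_{i\in S}\tilde X_i-\tilde X_{V-S})$. These values are defined by
\begin{equation}
H(X_B)=\sum_{S:\ S\cap B\ne\emptyset}\mu(S),\qquad B\subset V.
\label{eq:H}
\end{equation}
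They exist and are unique, because (\ref{eq:H}) is equivalent to the triangular
system $\sum_{\emptyset\ne S\subset C}\mu(S)=H(X_V)-H(X_{V-C})$, $C\subset V$.
The $I$-Measure is \emph{nonnegative} if $\mu(S)\ge0$ for all nonempty $S$.

For any $A,B,U\subset V$, substituting (\ref{eq:H}) into
$H(X_{A\cup U})+H(X_{B\cup U})-H(X_{A\cup B\cup U})-H(X_U)$ gives
\begin{equation}
I(X_A;X_B\mid X_U)=
\sum_{\substack{S\subset V-U\\ S\text{ meets both }A\text{ and }B}}\mu(S).
\label{eq:I}
\end{equation}

\subsection{Markov Random Field}

The first lemma is the test by which we recognize our examples as MRFs. For
$U\subset V$, let
\[
R(U)=\{i\in V: X_i\text{ is not a function of }X_U\}.
\]

\begin{lemma}
\label{lem:test}
If $R(U)$ is connected for every $U\subset V$, then $G$ represents $X_V$.
\end{lemma}

\begin{proof}
Let $(A,U,B)$ be a split. The set $R(U)$ is connected and avoids $U$, so it
cannot meet both $A$ and $B$. Hence $X_A$ or $X_B$ is a function of $X_U$, and
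therefore $X_A\ind X_B\mid X_U$.
\end{proof}

The second lemma is one half of the characterization in \cite{YeungLY02}. It
will be needed only in Section~\ref{sec:chain}.

\begin{lemma}
\label{lem:zero}
If $G$ represents $X_V$, then $\mu(S)=0$ for every disconnected set $S$.
\end{lemma}

\begin{proof}
Use induction on $|S|$. Partition $S$ into nonempty sets $A$ and $B$ with no
edge between them. Then $I(X_A;X_B\mid X_{V-S})=0$. By (\ref{eq:I}), this
quantity is the sum of $\mu(T)$ over the sets $T\subset S$ that meet both $A$
and $B$. All these sets are disconnected, so the terms with $T\ne S$ vanish by
induction, leaving $\mu(S)=0$.
\end{proof}

\section{Subfield of a Markov Random Field}
\label{sec:sub}

Fix $V'\subset V$, and call the vertices in $V-V'$ \emph{hidden}. The next two
definitions are those of \cite{YeungACCM19}.

\begin{defn}
For a graph $G'$ on $V'$, the notation $G\Rightarrow G'$ means that $G'$
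represents $X_{V'}$ whenever $G$ represents $X_V$.
\end{defn}

\begin{defn}
\label{def:star}
The graph $G^*(V')$ has vertex set $V'$. Two distinct vertices are adjacent in
it when they are the ends of a path in $G$ whose interior vertices, if any, are
all hidden.
\end{defn}

\begin{eg}
If $G$ is a star and only its center is hidden, then $G^*(V')$ is the complete
graph on the leaves.
\end{eg}

We show first that every edge of $G^*(V')$ is needed, and then that these edges
suffice.

\begin{prop}
\label{prop:nec}
If $G\Rightarrow G'$, then every edge of $G^*(V')$ is an edge of $G'$.
\end{prop}

\begin{proof}
Let $\{u,v\}$ be an edge of $G^*(V')$, and let $P$ be the vertex set of a path
from $u$ to $v$ with hidden interior. Place the same fair bit at every vertex
of $P$, and a constant elsewhere. Each $R(U)$ is $P$ or $\emptyset$, so $G$
represents this field by Lemma~\ref{lem:test}. Hence $G'$ represents the
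subfield. There $X_u=X_v$ is a fair bit and all other variables are constant,
so $X_u$ and $X_v$ are dependent given $X_{V'-\{u,v\}}$. Thus
$(\{u\},V'-\{u,v\},\{v\})$ is not a split of $G'$, which means that $\{u,v\}$
is an edge of $G'$.
\end{proof}

\begin{prop}
\label{prop:suf}
If every edge of $G^*(V')$ is an edge of $G'$, then $G\Rightarrow G'$.
\end{prop}

\begin{proof}
Let $G$ represent $X_V$, and let $(A,U,B)$ be a split of $G'$. Enlarge $A$ to
$A^+$ by repeatedly adding hidden neighbors in $G$ until none is left. No edge
of $G$ joins $A^+$ to $B$, since it would complete a path from $A$ to $B$ with
hidden interior, giving an edge of $G'$ between $A$ and $B$. So every edge
leaving $A^+$ ends in $U$, and Definition~\ref{def:mrf} gives
\[
X_{A^+}\ind X_{V-U-A^+}\mid X_U .
\]
As $A\subset A^+$ and $B\subset V-U-A^+$, we obtain $X_A\ind X_B\mid X_U$.
\end{proof}

The two propositions together are the main theorem,
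\cite[Theorem~8]{YeungACCM19}.

\begin{thm}
\label{thm:main}
For every graph $G=(V,E)$, every $V'\subset V$, and every graph $G'$ on $V'$,
we have $G\Rightarrow G'$ if and only if $G^*(V')$ is a subgraph of $G'$. In
particular, $G^*(V')$ is the smallest graph that always represents the subfield
$X_{V'}$.
\end{thm}

\noindent
{\bf Remark} \ Entropy plays no part in this proof. It therefore applies
unchanged to variables of infinite entropy, for which the $I$-Measure is
undefined, and to variables that are not discrete.

\bigskip
Let us compare this argument with earlier ones. In \cite{YeungACCM19}, both
directions rest on the theory of full conditional mutual independencies and
their images, through the characterization of MRFs in \cite{YeungLY02}. Lang
et al.\ \cite{Lang26} retain that proof when they extend the theorem to other
information functions. Chan, Chen, and Yeung \cite{ChanCY20} study subfields
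for polymatroids, also in terms of vanishing atoms.

In the literature on graphical models, $G^*(V')$ is known as the marginal
graph. It appears in the work of Studen\'y \cite{Studeny97}, who determined the
class of all marginals of MRFs on $G$, and of Castillo, Ferr\'andiz, and
Sanmart\'{\i}n \cite{Castillo98}, who treated factorizing distributions; see
\cite{Koster02} for more general graphs. The shortest earlier proof of
Proposition~\ref{prop:suf} that we know shows, by contracting paths, that
separation in $G^*(V')$ implies separation in $G$
\cite[Lemma~2.4.8]{ForreM17}; see also \cite[Proposition~14.23]{Younes24}. It
then applies the Markov property to three sets that need not cover $V$.
Obtaining that form of the property from Definition~\ref{def:mrf} takes a second
step, in which one side is enlarged to a union of components (a standard device;
cf.\ \cite[Chapter~3]{Lauritzen96}). Our proof uses only such an enlargement.
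Confining it to the hidden vertices makes the separation lemma unnecessary.

The field in Proposition~\ref{prop:nec} is the one used in
\cite[Theorem~5]{YeungACCM19}, and the idea of creating dependence along a
single path is older \cite{GeigerP93}. In \cite{YeungACCM19}, the field is shown
to be an MRF by finding its $I$-Measure and invoking \cite{YeungLY02};
Lemma~\ref{lem:test} replaces both steps. The ideas in this section are thus
familiar ones, and the contribution lies in the steps that are eliminated.

\section{Markov Tree}
\label{sec:tree}

The condition below restates that of \cite[Theorem~9]{YeungACCM19}. Here
$G\bs V'$ is the subgraph induced by the hidden vertices.

\begin{cor}
Let $G$ be a tree and $V'\ne\emptyset$. The smallest graph that always
represents $X_{V'}$ is a tree if and only if every component of $G\bs V'$ has
at most two neighbors in $V'$.
\end{cor}

\begin{proof}
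By Theorem~\ref{thm:main}, the graph in question is $G^*(V')$. Three neighbors
of one component would form a triangle in it. If instead every component has
one or two neighbors, contract each component into one of its neighbors. The
result is $G^*(V')$, and contracting edges of a tree leaves a tree.
\end{proof}

\section{Markov Chain}
\label{sec:chain}

An MRF represented by a path is a Markov chain. The next theorem combines
Theorems~12 and~15 of \cite{YeungACCM19}. A single vertex counts as a path.

\begin{thm}
\label{thm:chain}
The $I$-Measure is nonnegative for all MRFs represented by $G$ if and only if
every component of $G$ is a path.
\end{thm}

\begin{proof}
Suppose that every component is a path and that $G$ represents $X_V$. By
Lemma~\ref{lem:zero}, we need only consider a nonempty connected set $S$. It
induces a path, with ends $u$ and $v$ (possibly equal), and no proper subset of
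$S$ containing $u$ and $v$ is connected. By (\ref{eq:I}) and
Lemma~\ref{lem:zero},
\[
\mu(S)=I(X_u;X_v\mid X_{V-S})\ge0 .
\]

Now suppose that some component is not a path. Then $G$ contains a cycle or a
vertex of degree at least three. In either case there are a set $S$ and
distinct $a,b,c\in S$ such that
\begin{equation}
S,\quad S-\{a\},\quad S-\{b\},\quad S-\{c\}\quad\text{are all connected.}
\label{eq:abc}
\end{equation}
Indeed, take a cycle and any three of its vertices, or a vertex together with
three of its neighbors $a,b,c$. For independent fair bits $Y$ and $Z$, put
\[
X_a=Y,\qquad X_b=Z,\qquad X_c=Y\oplus Z,
\]
where $\oplus$ is addition modulo 2. Put $X_i=(Y,Z)$ on the rest of $S$, and a
constant outside $S$.

If $U\cap S$ is one of $\emptyset,\{a\},\{b\},\{c\}$, then $R(U)=S-U$, because
$X_a,X_b,X_c$ are pairwise independent. Otherwise $X_U$ determines $(Y,Z)$, and
$R(U)=\emptyset$. By (\ref{eq:abc}) and Lemma~\ref{lem:test}, $G$ represents
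this field. Finally, (\ref{eq:I}) gives
\begin{equation}
\sum_{T\supset\{a,b,c\}}\mu(T)=I(X_a;X_b)-I(X_a;X_b\mid X_c).
\label{eq:triple}
\end{equation}
The right side is $0-1$, so some $\mu(T)$ is negative.
\end{proof}

For a single path, the first half of this theorem and the formula for $\mu(S)$
are due to Kawabata and Yeung \cite{KawabataY92}. For a vertex of degree at
least three, the field above is that of \cite[Theorem~13]{YeungACCM19}; the
failure of nonnegativity on a star goes back to \cite{YeungLY02}.

The only earlier proof of the full theorem that we know is the one in
\cite{YeungACCM19}. It handles a cycle of length $n$ by a second construction,
over a finite field with at least $n-1$ elements, and verifies the value of the
$I$-Measure on every atom in an appendix. Disconnected graphs then receive a
separate argument. The observation here is that the star example uses only
property (\ref{eq:abc}), which cycles also have. Lemma~\ref{lem:test} is
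unaffected by the rest of the graph, and (\ref{eq:triple}) detects a negative
atom without evaluating any single atom.

\section{Information Diagrams for Markov Random Fields}
\label{sec:diag}

An information diagram for $G$ displays the atoms of the nonempty connected
sets (Type~I atoms) and suppresses those of the disconnected sets (Type~II
atoms). Let $N_m=\{1,\dots,m\}$ and $G_m=G^*(N_m)$. The recursion in
\cite{YeungACCM19} builds diagrams for $G_1,\dots,G_n=G$ in turn. At step $m$,
the atom of a nonempty $T\subset N_{m-1}$ is divided into the atoms of $T$ and
$T\cup\{m\}$, and one must know which of them to display. The rules, Theorems~16
and~17 of \cite{YeungACCM19}, follow from a lemma whose proof is the path
contraction mentioned in Section~\ref{sec:sub}.

\begin{lemma}
\label{lem:trace}
The connected sets of $G^*(V')$ are exactly the sets $S\cap V'$ with $S$
connected in $G$.
\end{lemma}

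\begin{proof}
Let $S$ be connected in $G$. Any two vertices of $S\cap V'$ are joined by a path
in $S$, and skipping its hidden vertices gives a path of $G^*(V')$ in
$S\cap V'$. Conversely, let $T$ be connected in $G^*(V')$. For each edge of
$G^*(V')$ within $T$, add to $T$ the hidden interior of a corresponding path.
The resulting set $S$ is connected in $G$, and $S\cap V'=T$.
\end{proof}

\begin{thm}
\label{thm:diag}
Let $2\le m\le n$ and $\emptyset\ne T\subset N_{m-1}$. Then $T$ is connected in
$G_{m-1}$ if and only if at least one of $T$ and $T\cup\{m\}$ is connected in
$G_m$. Suppose that this is the case, and let $d$ be the number of vertices of
$T$ adjacent to $m$ in $G_m$. Then, in $G_m$,
\begin{enumerate}
\item[i)] if $d=0$, then $T$ is connected and $T\cup\{m\}$ is not;
\item[ii)] if $d=1$, then both $T$ and $T\cup\{m\}$ are connected;
\item[iii)] if $d\ge2$, then $T\cup\{m\}$ is connected.
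\end{enumerate}
\end{thm}

\begin{proof}
We have $S\cap N_{m-1}=T$ exactly when $S\cap N_m$ is $T$ or $T\cup\{m\}$. So
the first assertion follows from Lemma~\ref{lem:trace}, applied to $N_{m-1}$
and to $N_m$. Now assume that one of the two sets is connected in $G_m$. If
$d=0$, then $m$ is isolated in $T\cup\{m\}$, so the connected one is $T$. If
$d\ge1$, connectedness of $T$ implies that of $T\cup\{m\}$, so the latter is
connected in any event. If $d=1$, removing the pendant vertex $m$ from it leaves
$T$ connected as well.
\end{proof}

\section{Conclusion}

The smallest graph for a subfield is determined by two facts: a split of
$G^*(V')$ extends to a split of $G$, and a bit copied along a path is an MRF.
The test that proves the second fact also shows that one example on two bits
has a negative atom on every graph other than a disjoint union of paths. The
recursion for information diagrams, in turn, expresses the fact that the
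connected sets of $G^*(V')$ are the restrictions to $V'$ of those of $G$.

\appendix
\section{Theorem~\ref{thm:chain} for Binary Alphabets}

As in the proofs of \cite{YeungACCM19}, the counterexample in
Theorem~\ref{thm:chain} was free to choose its alphabets; it needs at most four
letters. For completeness, we show that two letters suffice. Since the field in
Proposition~\ref{prop:nec} is already binary, Theorems~\ref{thm:main}
and~\ref{thm:chain} then hold also for any prescribed alphabets with at least
two letters each. It is enough to make the right side of (\ref{eq:triple})
negative. All the variables not specified below are constant.

Suppose that $G$ contains a cycle. Divide its vertices into three nonempty arcs,
and place $Y$, $Z$, and $Y\oplus Z$ throughout the first, second, and third arc,
respectively. Each $R(U)$ is the whole cycle, the union of two arcs, or empty,
so Lemma~\ref{lem:test} applies. With $a,b,c$ taken from the three different
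arcs, (\ref{eq:triple}) equals $-1$.

Suppose instead that a vertex $w$ has distinct neighbors $a,b,c$. Let
$0<\delta<1/2$. Take independent bits $X_c,Z,Z_a,Z_b$, where
$\Pr\{X_c=1\}=2\delta$ and the other three are fair, and put
\[
X_w=X_cZ,\qquad X_a=\max(X_w,Z_a),\qquad X_b=\max(X_w,Z_b).
\]
Given $X_w$, the variables $X_a,X_b,X_c$ are mutually independent. This proves
the required independence for every split $(A,U,B)$ with $w\in U$. If
$w\notin U$, say $w\in A$, then $B$ avoids $w,a,b,c$ and $X_B$ is constant.
Hence $G$ represents the field.

Given $X_c=0$, the bits $X_a$ and $X_b$ are independent. Given $X_c=1$, the pair
$(X_a,X_b)$ has mass $5/8$ at $(1,1)$ and $1/8$ at each other point, so they are
dependent. Thus $I(X_a;X_b\mid X_c)=2\delta\kappa$ for a constant $\kappa>0$
that does not depend on $\delta$. The unconditional distribution $p$ of the pair
has mass $(1+3\delta)/4$ at $(1,1)$ and $(1-\delta)/4$ at each other point. By
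Jensen's inequality,
\begin{align*}
I(X_a;X_b)&\le 2-H(X_a,X_b)=\sum_x p(x)\log\bigl(4p(x)\bigr)\\
&\le\log\Bigl(4\sum_x p(x)^2\Bigr)=\log(1+3\delta^2).
\end{align*}
This is less than $2\delta\kappa$ for small $\delta$, so (\ref{eq:triple}) is
negative.

\end{document}
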